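\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Gr}{Gr}

\title[Isotropy representation and homology]{The isotropy representation and the homology of generalized Onsager algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

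\begin{document}
\begin{abstract}
The Chevalley involution splits a symmetrizable Kac-Moody algebra into a generalized Onsager algebra $\fk$ and a $\fk$-module $\fp$. For simple Kac-Moody algebras of indefinite type we prove that $\fp$ is irreducible, and that so is $\fp\otimes F$ for every finite dimensional irreducible $\fk$-module $F$. The same holds for any other involution. This decides the irreducibility of the coset representations of $K(E_{10})$ and $K(E_{11})$. In all symmetrizable types we also identify the homology of $\fk$ with that of the real flag variety. Both proofs pass to leading terms with respect to the height.
\end{abstract}
\maketitle

\section{Introduction}

A traceless matrix is the sum of a skew-symmetric and a symmetric one,
\[
\mathfrak{sl}_r(\RR)=\mathfrak{so}_r(\RR)\oplus\fp .
\]
Two properties of this decomposition are instances of theorems of \'E. Cartan. The isotropy representation $\fp$ is irreducible, so that $\mathfrak{so}_r(\RR)$ is a maximal subalgebra, and the homology of the Lie algebra $\mathfrak{so}_r(\RR)$ is the real homology of the group $SO(r)$. The usual proofs rest on complete reducibility, and hence on compactness.

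For a Kac-Moody algebra the corresponding decomposition $\fg(A)=\fk(A)\oplus\fp(A)$ is the one into eigenspaces of the Chevalley involution. Berman \cite{Be} and Stokman \cite{St} presented $\fk(A)$ by inhomogeneous Serre relations. In type $A_1^{(1)}$ it is the Onsager algebra, and following \cite{St} we call it a generalized Onsager algebra. Outside finite type complete reducibility is not available. For instance, $\fk(A)$ is then infinite dimensional but has proper ideals of finite codimension \cite{HKL,KKLN,LK}.

This leaves open whether $\fp(A)$ is irreducible when $A$ is of indefinite type. The question comes from supergravity. In the model of Damour, Henneaux and Nicolai \cite{DHN} the bosonic velocities transform in the \emph{coset representation} $\fp(E_{10})$ of $K(E_{10})=\fk(E_{10})$, whereas the known fermions lie in finite dimensional modules $F$. A covariant supersymmetry transformation is an equivariant map out of $\fp(E_{10})\otimes F$, so one needs to know the submodules of this tensor product. See \cite{KNC} for $E_{10}$, \cite{BKS} for $E_{11}$, and \cite{KN} for the related search for infinite dimensional fermionic representations. To my knowledge the irreducibility of $\fp(A)$ has not been decided for any matrix of indefinite type.

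We decide it for all symmetrizable ones. Let $A$ be indecomposable, symmetrizable and of indefinite type, and let $\fg$ be the derived algebra of $\fg(A)$ modulo its centre. Thus $\fg=\fg(A)$ if $\det A\neq0$. We show that for \emph{every} involution of $\fg$ the $(-1)$-eigenspace $\fp$ is irreducible under the fixed subalgebra $\fk$, and even under each subalgebra of finite codimension in $\fk$. It follows that $\fk$ is a maximal subalgebra, and that for finite dimensional $F$ all submodules of $\fp\otimes F$ come from submodules of $F$.

We also extend Cartan's second theorem. For every symmetrizable $A$, integration over Bruhat cells gives an isomorphism from the homology of the real flag variety to the homology of $\fk(A)$. The first homology group of $\fk(A)$ is determined in \cite[Prop. 2.9]{St}; I know of no earlier treatment of all degrees outside finite type. The closest results are those of Kostant \cite{Ko} and Kumar \cite{Ku1,Ku2}, who integrate over complex Schubert cells, and from whom I take that idea. Kumar obtains in this way the cohomology of the derived algebra of $\fg(A)$. Cell complexes of real flag manifolds are studied in \cite{Koc,CS}.

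For the homology, the method is the one by which Stokman proves his presentation: an inhomogeneous element is replaced by its leading term with respect to the height, where the root grading can be used. We apply it to the whole Chevalley-Eilenberg complex. For the isotropy representation we need an asymptotic argument, in which the height $m$ of a root $\beta$ tends to infinity along a Weyl group orbit. On root spaces near $\beta$ every operator $\ad v$ then has a scalar leading term, with an error of order $\sqrt m$. We derive this from an identity in the theory of unitary structures of Kac and Peterson \cite{KP}.

Section \ref{SecFilt} fixes the notation and recalls the height filtration. Section \ref{SecIso} treats the isotropy representation and Section \ref{SecHom} the homology; the two are independent. In Section \ref{SecE} we specialize to $E_{10}$.

\section{The height filtration}\label{SecFilt}

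Our reference for Kac-Moody algebras is \cite{Ka}. Fix a symmetrizable generalized Cartan matrix $A=(a_{ij})_{i,j=1}^n$. The complex Kac-Moody algebra $\fg(A)$ has Chevalley generators $e_i,f_i$, simple coroots $h_i$, simple roots $\alpha_i$, root lattice $Q$, roots $\Phi=\Phi_+\cup\Phi_-$, root spaces $\fg_\alpha$ and Weyl group $W$. We put $\fn=\bigoplus_{\alpha\in\Phi_+}\fg_\alpha$. The height is the linear function on $\RR\otimes Q$ with $\hgt(\alpha_i)=1$. We choose a weight $\rho$ with $\rho(h_i)=1$ and a standard invariant form $(\cdot,\cdot)$, so that $(\alpha_i,\alpha_i)>0$.

The Chevalley involution $\omega$ sends $e_i$ to $-f_i$ and is $-1$ on the Cartan subalgebra. Its eigenspaces for $1$ and $-1$ are $\fk(A)$ and $\fp(A)$. The map
\[
y(u):=u+\omega(u)
\]
restricts to a linear bijection $\fn\to\fk(A)$. We write $Y_i:=y(e_i)=e_i-f_i$.

\begin{defi}
The height filtration of $\fk(A)$ consists of the subspaces
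\[
\fk_{\leq m}:=\bigoplus_{\alpha\in\Phi_+,\ \hgt(\alpha)\leq m}y(\fg_\alpha),\qquad m\geq0 .
\]
\end{defi}

The following lemma is the comparison underlying \cite[Thm. 2.7]{St}.

\begin{lem}\label{LemGr}
This is a Lie algebra filtration, and $y$ induces an isomorphism of graded Lie algebras $\fn\simeq\Gr\fk(A)$.
\end{lem}
\begin{proof}
Let $u,v\in\fn$ be root vectors of heights $m,m'$. Then
\[
[y(u),y(v)]=y([u,v])+y([u,\omega(v)]).
\]
The last term lies in $\fk_{\leq|m-m'|}$, because $y\circ\omega=y$ and $y$ vanishes on the Cartan subalgebra.
\end{proof}

We also need to measure terms of lower order. Let $u\mapsto u^\dagger$ be the antilinear anti-involution with $e_i^\dagger=f_i$ that fixes the real Cartan subalgebra. By \cite{KP}, \cite[Thm. 11.7]{Ka}, the Hermitian form $\langle u,v\rangle:=(u,v^\dagger)$ is positive definite on $\bigoplus_{\alpha\in\Phi}\fg_\alpha$. We denote its norm by $\|\cdot\|$. Distinct root spaces are orthogonal, and $\ad v^\dagger$ is adjoint to $\ad v$.

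Choose an orthonormal basis $\{v_{\gamma,j}\}_j$ of each positive root space $\fg_\gamma$. For $\mu\in\Phi_+$ and $u\in\fg_\mu$ one has
\begin{equation}\label{Casimir}
\sum_{\gamma}\sum_j\|[v_{\gamma,j}^\dagger,u]\|^2=q(\mu)\|u\|^2,\qquad q(\mu):=2(\rho,\mu)-(\mu,\mu),
\end{equation}
where $\gamma$ runs over the positive roots with $\mu-\gamma\in\Phi_+$. This is \cite[Lem. 11.6]{Ka}, in the form in which it enters the proof of \cite[Thm. 11.7]{Ka}.

\section{The isotropy representation}\label{SecIso}

In this section $A$ is indecomposable and of indefinite type. Let $\fg$ be the quotient of $[\fg(A),\fg(A)]$ by its centre, and let $\fh\subset\fg$ be the span of the images of the $h_i$. Then
\[
\fg=\fh\oplus\bigoplus_{\alpha\in\Phi}\fg_\alpha
\]
is $Q$-graded, the invariant form is nondegenerate on $\fg$, and $\fk(A)$ is identified with the fixed subalgebra of $\omega$ in $\fg$. For $\mu\in\RR\otimes Q$ define $t_\mu\in\fh$ by $(t_\mu,h)=\mu(h)$ for $h\in\fh$. Since $A$ is indefinite, \cite[Thm. 4.3]{Ka} gives
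\begin{equation}\label{nonzero}
t_\mu\neq0\qquad\text{for all nonzero }\mu\in\textstyle\sum_i\RR_{\geq0}\alpha_i .
\end{equation}
We collect three known consequences of indefiniteness.

\begin{lem}\label{LemBasic}
{\bf a.} The Lie algebra $\fg$ is simple.\\
{\bf b.} The $W$-orbit of a positive imaginary root is an infinite subset of $\Phi_+$.\\
{\bf c.} The multiplicities of the positive imaginary roots are unbounded.
\end{lem}
\begin{proof}
{\bf a.} We have $[u,v]=(u,v)t_\gamma$ for $u\in\fg_\gamma$ and $v\in\fg_{-\gamma}$. By \eqref{nonzero}, a nonzero ideal therefore contains an element with nonzero $\fh$-component. No root vanishes on $\fh$, so the ideal contains this component. It then contains $e_i,f_i,h_i$ for some $i$, and for all $i$ because $A$ is indecomposable.

{\bf b.} The orbit lies in $\Phi_+$ by \cite[Prop. 5.2]{Ka}. If it were finite, the sum $\mu$ of its elements would be $W$-invariant. Then $t_\mu=0$, against \eqref{nonzero}.

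{\bf c.} There is a positive root $\alpha$ with $(\alpha,\alpha)<0$, and all its positive multiples are imaginary roots \cite[Prop. 5.5, Thm. 5.6]{Ka}. The Lie algebra $\bigoplus_{j\geq1}\fg_{j\alpha}$ is free on homogeneous generators \cite[Cor. 11.12]{Ka}. Its dimension exceeds one, so there are at least two generators, and $\dim\fg_{j\alpha}$ is unbounded.
\end{proof}

\subsection{Leading terms along a Weyl group orbit}

The function $q$ in \eqref{Casimir} is quadratic, but within bounded distance of a $W$-orbit it grows only linearly. This has the following consequence.

\begin{lem}\label{LemLead}
Fix a positive imaginary root $\alpha$, a finite set $\Gamma\subset Q$ and an element $v\in\fg$. There is a constant $C$ such that
\[
\bigl\|[v,a]-(v,t_\beta)a\bigr\|\leq C\sqrt m\,\|a\|
\]
for all $\beta\in W\alpha$ of sufficiently large height $m$ and all $a\in\bigoplus_{\gamma\in\Gamma}\fg_{\beta+\gamma}$.
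\end{lem}
\begin{proof}
We may assume that $a\in\fg_\mu$ with $\mu=\beta+\gamma$ for a fixed $\gamma\in\Gamma$, and that $v$ lies in $\fh$ or in a root space. If $v\in\fh$, the vector to be estimated is $\gamma(v)a$.

Let $v\in\fg_\delta$ with $\delta\in\Phi$, so that $(v,t_\beta)=0$. We may assume that $\|v\|=1$ and that $\mu$ and $\mu+\delta$ are roots. Both are positive when $m$ is large. If $\delta$ is negative, take $v^\dagger$ as one of the basis vectors in \eqref{Casimir}. This gives $\|[v,a]\|^2\leq q(\mu)\|a\|^2$. If $\delta$ is positive, then $\ad v:\fg_\mu\to\fg_{\mu+\delta}$ is adjoint to $\ad v^\dagger:\fg_{\mu+\delta}\to\fg_\mu$, and the previous case gives $\|[v,a]\|^2\leq q(\mu+\delta)\|a\|^2$.

Finally, for fixed $\nu\in Q$ we have
\[
q(\beta+\nu)=2(\rho-\nu,\beta)-(\alpha,\alpha)+q(\nu),
\]
because $(\beta,\beta)=(\alpha,\alpha)$. This is $O(m)$, since the coordinates of $\beta$ lie between $0$ and $m$.
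\end{proof}

For $x\in\fg$ and a subspace $V\subseteq\fg$ put
\[
S(x,V):=\operatorname{span}\bigl\{\,[[x,u],[x,u']]\ \big|\ u,u'\in V\,\bigr\}.
\]

\begin{prop}\label{PropLimit}
For each integer $N\geq0$ there is a nonzero $t\in\fh$ with the following property. If $x\in\fg$ satisfies $(x,t)\neq0$ and $V\subseteq\fg$ has codimension at most $N$, then $t\in S(x,V)$.
\end{prop}
\begin{proof}
By Lemma \ref{LemBasic} there is a positive imaginary root $\alpha$ with $\dim\fg_\alpha>2N$, and there are $\beta_k\in W\alpha$ whose heights $m_k$ tend to infinity. The points $\beta_k/m_k$ lie in the simplex with vertices $\alpha_1,\ldots,\alpha_n$. Passing to a subsequence, we may assume that they converge to a point $\eta$ of this simplex. Put $t:=t_\eta$. It is nonzero by \eqref{nonzero}.

Now let $x$ and $V$ be given. Since $\dim\fg_{\beta_k}=\dim\fg_\alpha>2N$, there is a unit vector $u_k\in\fg_{\beta_k}\cap V\cap V^\dagger$. Consider
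\[
z_k:=[[x,u_k],[x,u_k^\dagger]]\in S(x,V).
\]
Each $Q$-degree occurring in $z_k$ is a sum of two degrees occurring in $x$. Hence all $z_k$ lie in one finite dimensional subspace $E$ of $\fg$, which we take to contain $\fh$.

For fixed $v\in\fg$, invariance of the form and three applications of Lemma \ref{LemLead} give
\[
(v,z_k)=-\bigl\langle[x,[v,[x,u_k]]],u_k\bigr\rangle
=-(x,t_{\beta_k})^2(v,t_{\beta_k})+O(m_k^{5/2}).
\]
Here we used that the scalars $(x,t_{\beta_k})$ and $(v,t_{\beta_k})$ are $O(m_k)$. The functionals $(v,\cdot)$ separate the points of $E$, so
\[
\lim_{k\to\infty}m_k^{-3}z_k=-(x,t)^2\,t
\]
in $E$. The subspace $S(x,V)\cap E$ of $E$ is closed, and therefore contains $t$.
\end{proof}

\begin{rema}
For real roots, normalized limits such as $\eta$ are the limit roots of Hohlweg, Labb\'e and Ripoll \cite{HLR}. We use imaginary roots because their root spaces are large enough to meet $V\cap V^\dagger$.
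\end{rema}

\begin{prop}\label{PropSpan}
If $x\in\fg$ is nonzero and $V\subseteq\fg$ has finite codimension, then $S(x,V)=\fg$.
\end{prop}
\begin{proof}
Take $t$ as in Proposition \ref{PropLimit}, with $N$ the codimension of $V$. For a sequence $a_1,\ldots,a_k$ of Chevalley generators and $s\in\CC^k$ consider
\[
\psi(s):=\exp(s_1\ad a_1)\cdots\exp(s_k\ad a_k).
\]
The $\ad a_j$ are locally nilpotent. Hence $\psi(s)$ is an automorphism of $\fg$ preserving the form, and $\psi(s)t$ is a polynomial function of $s$. The vectors $\psi(s)t$, for all sequences and all $s$, span a nonzero subspace that is stable under all $\ad e_i$ and $\ad f_i$. By Lemma \ref{LemBasic}\,{\bf a} they span $\fg$.

Suppose that a nonzero linear functional $\lambda$ on $\fg$ vanishes on $S(x,V)$. The polynomial $\lambda(\psi(s)t)$ is nonzero for some sequence, and $(x,\psi(s)t)$ is nonzero for some sequence. Both are nonzero for the concatenation of the two sequences, as one sees by setting the extra variables to zero. We thus find an automorphism $\psi$, preserving the form, with
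\[
\lambda(\psi t)\neq0,\qquad(\psi^{-1}x,t)=(x,\psi t)\neq0 .
\]
Proposition \ref{PropLimit} gives $t\in S(\psi^{-1}x,\psi^{-1}V)=\psi^{-1}S(x,V)$. Then $\lambda(\psi t)=0$, a contradiction.
\end{proof}

\subsection{Irreducibility}

We can now prove the main result.

\begin{thm}\label{ThmIso}
Let $A$ be indecomposable, symmetrizable and of indefinite type. Let $\theta$ be an automorphism of $\fg$ of order two, with eigenspaces $\fk$ and $\fp$ for $1$ and $-1$.\\
{\bf a.} The space $\fp$ is irreducible under every subalgebra $\fk'\subseteq\fk$ of finite codimension.\\
{\bf b.} The subalgebra $\fk$ of $\fg$ is maximal.\\
{\bf c.} Let $F$ be a finite dimensional $\fk$-module. The submodules of $\fp\otimes F$ are the spaces $\fp\otimes F'$ with $F'$ a submodule of $F$. In particular, $\fp\otimes F$ is irreducible if $F$ is.
\end{thm}
\begin{proof}
{\bf a.} Let $U\subseteq\fp$ be a $\fk'$-submodule containing an element $x\neq0$. Since $[x,\fp]\subseteq\fk$, the subspace
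\[
V:=\fk'\oplus\{u\in\fp\mid[x,u]\in\fk'\}
\]
has finite codimension in $\fg$. Moreover $[x,V]\subseteq\fk'+U$. By Proposition \ref{PropSpan},
\[
\fg=S(x,V)\subseteq[\fk'+U,\fk'+U]\subseteq\fk+U .
\]
Hence $U=\fp$.

{\bf b.} A subalgebra $\mathfrak{s}$ containing $\fk$ equals $\fk\oplus(\mathfrak{s}\cap\fp)$, and $\mathfrak{s}\cap\fp$ is a $\fk$-submodule of $\fp$.

{\bf c.} Let $\fk'$ be the kernel of the action of $\fk$ on $F$. By part {\bf a}, $\fp$ is an irreducible $\fk'$-module. It has countable dimension over $\CC$, so $\operatorname{End}_{\fk'}(\fp)=\CC$ by Dixmier's version of Schur's lemma. As a $\fk'$-module $\fp\otimes F$ is a finite direct sum of copies of $\fp$. Its $\fk'$-submodules are therefore the spaces $\fp\otimes F'$ with $F'$ a subspace of $F$. Such a space is $\fk$-stable if and only if $F'$ is.
\end{proof}

\begin{cor}\label{CorNoMap}
In the situation of Theorem \ref{ThmIso}, $\operatorname{Hom}_\fk(\fp\otimes F_1,F_2)=0$ for all finite dimensional $\fk$-modules $F_1$ and $F_2$.
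\end{cor}
\begin{proof}
The nonzero ideal $\fp+[\fp,\fp]$ equals $\fg$, so $\fp$ is infinite dimensional. Every quotient of $\fp\otimes F_1$ has the form $\fp\otimes(F_1/F')$, hence is zero or infinite dimensional.
\end{proof}

\begin{rema}
The theorem does not extend to the other two types. In finite type one may take $\fk'=0$, and in type $C_r$ the module $\fp(A)$ is already reducible under $\fk(A)\simeq\mathfrak{gl}_r(\CC)$. In affine type $\fg$ is a loop algebra, and its nonzero proper $\omega$-stable ideals meet $\fp$ in nonzero proper submodules.
\end{rema}

\section{Homology and the real flag variety}\label{SecHom}

In this section $A$ is any symmetrizable generalized Cartan matrix, and we work over $\RR$. Thus $\fg_\RR$ is the split real form of $\fg(A)$, and $\fk$ and $\fn$ denote the real forms of $\fk(A)$ and of the algebra $\fn$ above. With $\fb$ the standard Borel subalgebra we have $\fg_\RR=\fk\oplus\fb$. The homology $H_*(\fk)$ is that of the complex $\Lambda\fk$ with differential
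\[
\partial(x_1\wedge\cdots\wedge x_p)=\sum_{a<b}(-1)^{a+b-1}[x_a,x_b]\wedge x_1\wedge\cdots\widehat{x_a}\cdots\widehat{x_b}\cdots\wedge x_p .
\]
Its complexification is $H_*(\fk(A))$. We filter $\Lambda\fk$ by total height. By Lemma \ref{LemGr} the associated graded complex is $\Lambda\fn$.

For $w\in W$ the set $\Phi_w:=\Phi_+\cap w\Phi_-$ consists of $\ell(w)$ real roots, with sum $\rho-w\rho$. Choose nonzero root vectors $e_\beta\in\fn$ for them and put
\[
e_w:=\bigwedge_{\beta\in\Phi_w}e_\beta\in\Lambda^{\ell(w)}\fn .
\]
The theorem of Garland and Lepowsky \cite{GL}, for trivial coefficients, states that the $e_w$ ($w\in W$) are cycles whose classes form a basis of $H_*(\fn)$. We will exhibit them as leading terms of integrals over cells.

\subsection{Bruhat cells}

Let $G$ be the Kac-Moody group of $\fg_\RR$, which acts on all integrable $\fg_\RR$-modules, and let $B$ be its standard Borel subgroup. It has a Tits system with Weyl group $W$, see \cite{PK}. Let $L$ be the irreducible module with highest weight $\rho$ and highest weight vector $v_\rho$. The line $\RR v_\rho$ has stabilizer $B$ in $G$ and stabilizer $\fb$ in $\fg_\RR$. Its orbit in $\mathbb{P}(L)$ is the real flag variety $\cB=G/B$. Each Bruhat cell $C_w=BwB/B$ is a submanifold of a finite dimensional projective subspace, diffeomorphic to $\RR^{\ell(w)}$.

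Let $K\subseteq G$ be generated by the $\exp(sY_i)$ ($s\in\RR$). The element $m_i:=\exp(\pi Y_i)$ acts on vectors of weight $\lambda$ by $(-1)^{\lambda(h_i)}$. The $m_i$ generate a finite subgroup $M$ of $B$. For a word $\mathbf{i}=(i_1,\ldots,i_p)$ define
\[
\varphi_{\mathbf{i}}:[0,\pi]^p\to K,\qquad\varphi_{\mathbf{i}}(s)=\exp(s_1Y_{i_1})\cdots\exp(s_pY_{i_p}),
\]
and put $\overline\varphi_{\mathbf{i}}(s):=\varphi_{\mathbf{i}}(s)B\in\cB$.

A computation in $SL_2(\RR)$ shows that $s\mapsto\exp(sY_i)B$ maps $(0,\pi)$ bijectively onto the cell of the $i$th simple reflection. The axioms of a Tits system then have the following standard consequences. If $\mathbf{i}$ is a reduced word for $w$, then $\overline\varphi_{\mathbf{i}}$ maps the open cube bijectively onto $C_w$, and its boundary into cells of dimension less than $p$. If $\mathbf{i}$ is not reduced, the whole cube is mapped into cells of dimension less than $p$. We give $\cB$ the resulting CW structure (see also \cite{HK}) and write $C_*(\cB)$ for its real cellular chain complex. Every word defines a chain $[\mathbf{i}]\in C_p(\cB)$, the image of the oriented cube. It is an oriented cell if $\mathbf{i}$ is reduced, and zero otherwise.

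\begin{defi}
For a word $\mathbf{i}$ of length $p$ put
\[
\xi_j(s):=\Ad\bigl(\exp(s_1Y_{i_1})\cdots\exp(s_{j-1}Y_{i_{j-1}})\bigr)Y_{i_j},\qquad
c(\mathbf{i}):=\int_{[0,\pi]^p}\xi_1\wedge\cdots\wedge\xi_p\,ds\in\Lambda^p\fk .
\]
\end{defi}

The $\ad Y_i$ are locally finite, so the integrand takes its values in a finite dimensional space. The $\xi_j$ are the right logarithmic derivatives of $\varphi_{\mathbf{i}}$, in the sense that $\partial\varphi_{\mathbf{i}}/\partial s_j=\xi_j\varphi_{\mathbf{i}}$ on every integrable module.

\begin{lem}\label{LemCell}
Let $\mathbf{i}$ be a reduced word for $w$. Then $\xi_1(s),\ldots,\xi_p(s)$ are linearly independent for $s\in(0,\pi)^p$, and the leading term of $c(\mathbf{i})$ is a nonzero multiple of $e_w$.
\end{lem}
\begin{proof}
Fix $s$ in the open cube. Let $\fb_j$ be the conjugate of $\fb$ by the product of the first $j$ factors of $\varphi_{\mathbf{i}}(s)$. Since $\fb+\RR Y_i$ is a subalgebra, it contains $\Ad(\exp(s_jY_i))\fb$. Hence $\fb_j\subseteq\fb_{j-1}+\RR\xi_j$, and so
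\begin{equation}\label{incl}
\fb+\fb_p\subseteq\fb\oplus\operatorname{span}(\xi_1,\ldots,\xi_p).
\end{equation}
On the other hand $\varphi_{\mathbf{i}}(s)\in bwB$ for some $b\in B$, and therefore
\[
\fb+\fb_p=\fb\oplus\bigoplus_{\beta\in\Phi_w}\RR\Ad(b)\omega(e_\beta).
\]
This space has dimension $p$ modulo $\fb$. Thus \eqref{incl} is an equality and the $\xi_j$ are independent.

The vector $\Ad(b)\omega(e_\beta)$ is a nonzero multiple of $\omega(e_\beta)$ plus terms of higher weight. Its projection to $\fk$ along $\fb$ is consequently a nonzero multiple of $y(e_\beta)$ modulo $\fk_{\leq\hgt(\beta)-1}$. These $p$ projections form a basis of the span of the $\xi_j$. It follows that
\[
\xi_1\wedge\cdots\wedge\xi_p=a(s)\bigwedge_{\beta\in\Phi_w}y(e_\beta)+(\text{terms of smaller total height})
\]
with $a(s)\neq0$. The real function $a$ is continuous, so it has constant sign on the open cube and its integral is nonzero.
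\end{proof}

\begin{prop}\label{PropChain}
There is a unique linear map $I:C_*(\cB)\to\Lambda\fk$ with $I([\mathbf{i}])=c(\mathbf{i})$ for all words $\mathbf{i}$. It is a map of complexes.
\end{prop}
\begin{proof}
For $g\in K$ we have $\fk\cap\Ad(g)\fb=\Ad(g)(\fk\cap\fb)=0$. The infinitesimal action therefore embeds $\fk$ in the tangent space of $\mathbb{P}(L)$ at the point $gB$. This embedding depends only on the point, and at $\overline\varphi_{\mathbf{i}}(s)$ it sends $\xi_j(s)$ to $\partial\overline\varphi_{\mathbf{i}}/\partial s_j$.

If $\mathbf{i}$ is not reduced, the image of $\overline\varphi_{\mathbf{i}}$ lies in finitely many manifolds of dimension less than $p$. So $\overline\varphi_{\mathbf{i}}$ is nowhere an immersion, the $\xi_j$ are everywhere dependent, and $c(\mathbf{i})=0$.

If $\mathbf{i}$ is a reduced word for $w$, then by Lemma \ref{LemCell} the map $\overline\varphi_{\mathbf{i}}$ is a diffeomorphism of the open cube onto $C_w$. The tangent spaces of $C_w$ are thus subspaces of $\fk$. Taking their top exterior powers gives a $\Lambda^p\fk$-valued $p$-form on $C_w$ which does not depend on $\mathbf{i}$, and $c(\mathbf{i})$ is its integral over the oriented cell $[\mathbf{i}]$. This proves that $I$ is well defined.

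We have $\partial\xi_b/\partial s_a=[\xi_a,\xi_b]$ for $a<b$, and $\partial\xi_b/\partial s_a=0$ for $a\geq b$. Hence
\begin{equation}\label{MC}
\partial(\xi_1\wedge\cdots\wedge\xi_p)=\sum_{a=1}^p(-1)^{a-1}\frac{\partial}{\partial s_a}\bigl(\xi_1\wedge\cdots\widehat{\xi_a}\cdots\wedge\xi_p\bigr).
\end{equation}
Let $\mathbf{i}_a$ be the word $\mathbf{i}$ without its $a$th letter. On the face $s_a=0$ the map $\varphi_{\mathbf{i}}$ equals $\varphi_{\mathbf{i}_a}$. On the face $s_a=\pi$ it has an extra factor $m_{i_a}$, which we move to the right using
\[
m_i\exp(sY_j)=\exp((-1)^{a_{ij}}sY_j)m_i,\qquad\exp(-sY_j)=\exp((\pi-s)Y_j)m_j^{-1}.
\]
On that face we obtain $\varphi_{\mathbf{i}}=(\varphi_{\mathbf{i}_a}\circ r_a)\,m$, where $m\in M$ is constant and $r_a$ is a product of reflections $s_b\mapsto\pi-s_b$. Let $\varepsilon_a=\pm1$ be the Jacobian of $r_a$. The factor $m$ affects neither the right logarithmic derivatives nor the image in $\cB$. Integrating \eqref{MC}, and taking the boundary of the cube, we get
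\[
\partial c(\mathbf{i})=\sum_{a=1}^p(-1)^{a-1}(\varepsilon_a-1)\,c(\mathbf{i}_a),\qquad
\partial[\mathbf{i}]=\sum_{a=1}^p(-1)^{a-1}(\varepsilon_a-1)\,[\mathbf{i}_a].
\]
So $I$ commutes with the differentials.
\end{proof}

\subsection{The comparison theorem}

\begin{thm}\label{ThmHom}
For every symmetrizable generalized Cartan matrix, $I$ induces an isomorphism
\[
H_*(\cB;\RR)\overset{\sim}{\longrightarrow}H_*(\fk).
\]
\end{thm}
\begin{proof}
By Lemma \ref{LemCell} the images of the cells have linearly independent leading terms, namely nonzero multiples of the $e_w$. So $I$ identifies $C_*(\cB)$ with a subcomplex $D$ of $\Lambda\fk$, and for the induced filtration $\Gr D$ is the span of the $e_w$ in $\Lambda\fn$. By the theorem of Garland and Lepowsky, $\Gr D\to\Gr\Lambda\fk$ is a quasi-isomorphism. Induction on $m$ and the five lemma show that $D_{\leq m}\to(\Lambda\fk)_{\leq m}$ is a quasi-isomorphism for all $m\geq0$. The theorem follows because homology commutes with direct limits.
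\end{proof}

\begin{rema}
For the Kac-Peterson topology, $K\to\cB$ is a covering whose deck transformations are the right translations by $M$, see \cite{HK}. They are homotopic to the identity because $K$ is path connected. Theorem \ref{ThmHom} can therefore also be written in Cartan's form $H_*(K;\RR)\simeq H_*(\fk)$.
\end{rema}

\begin{rema}
If $a_{ij}=-1$, then $c((j))=\pi Y_j$ and $c((i,j))=2\pi\,Y_i\wedge[Y_i,Y_j]$. The cellular identity $\partial[(i,j)]=-2[(j)]$ is carried by $I$ to the inhomogeneous Serre relation $[Y_i,[Y_i,Y_j]]=-Y_j$.
\end{rema}

The filtration also gives explicit bounds. Let $W_0$ be the set of $w\in W$ such that $(\rho-w\rho)(h_i)$ is even for all $i$.

\begin{prop}\label{PropBetti}
We have $\dim H_p(\fk)\leq\#\{w\in W_0\mid\ell(w)=p\}$. If all $a_{ij}$ are even, then $W_0=W$ and equality holds for all $p$.
\end{prop}
\begin{proof}
The operator $\ad Y_i$ on $\Lambda\fk$ is locally finite and homotopic to zero, so $m_i$ acts trivially on $H_*(\fk)$. Hence $H_*(\fk)$ is the homology of $(\Lambda\fk)^M$. The associated graded complex $(\Lambda\fn)^M$ has homology with basis $e_w$ ($w\in W_0$), which gives the inequality.

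Suppose that all $a_{ij}$ are even. Then $W_0=W$, and $W$ acts trivially on $Q/2Q$. All real roots thus have odd height, and $e_w$ has total height congruent to $\ell(w)$ modulo $2$. By the proof of Lemma \ref{LemGr}, $\Lambda\fk$ is the direct sum of two subcomplexes according to the parity of the total height. For each of them the homology of the associated graded complex lives in degrees of one parity. The spectral sequence of the filtration therefore degenerates.
\end{proof}

For example, the Betti numbers of the Onsager algebra are $1,2,2,2,\ldots$, since its Weyl group is the infinite dihedral group.

\section{The case $E_{10}$}\label{SecE}

Let $A$ be of type $E_{10}$. Then $\det A=-1$, so $\fg=\fg(A)$. We return to complex coefficients and write $\fk=\fk(A)$ and $\fp=\fp(A)$. The supersymmetry parameter and the gravitino of eleven-dimensional supergravity give irreducible $\fk$-modules $F_{32}$ and $F_{320}$, on which $\fk$ acts through $\mathfrak{so}_{32}$ and $\mathfrak{so}_{320}$, see \cite[\S 3]{KN}. They are spinorial, which means that each $\exp(2\pi Y_i)$ acts by $-1$.

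\begin{cor}\label{CorE}
{\bf a.} The coset representation $\fp$ is irreducible, and $K(E_{10})$ is a maximal subalgebra of $E_{10}$.\\
{\bf b.} The modules $\fp\otimes F_{32}$ and $\fp\otimes F_{320}$ are irreducible, faithful and spinorial.\\
{\bf c.} Every nonzero equivariant map from $\fp\otimes F_{32}$ to a $\fk$-module is injective. There are no nonzero equivariant maps $\fp\otimes F_{32}\to F_{320}$ or $\fp\otimes F_{320}\to F_{32}$.\\
{\bf d.} We have $H_1(\fk)=H_2(\fk)=0$, so every central extension of $K(E_{10})$ splits.
\end{cor}
\begin{proof}
Parts {\bf a} and {\bf c}, and the irreducibility in {\bf b}, follow from Theorem \ref{ThmIso} and Corollary \ref{CorNoMap}. The two modules are spinorial because $\exp(2\pi\ad Y_i)=1$. An element of $\fk$ that annihilates one of them acts on $\fp$ by a scalar. The scalar is zero, since the invariant form is nondegenerate on $\fp$. The element then centralizes $\fp+[\fp,\fp]=\fg$, and so vanishes.

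For {\bf d}, note that $W_0=\{w\mid\rho-w\rho\in2Q\}$, because $A$ is invertible modulo $2$. If $w$ has length one or two, then $\rho-w\rho$ has the form $\alpha_i$, $\alpha_i+\alpha_j$ or $2\alpha_i+\alpha_j$ with $i\neq j$. None of these lies in $2Q$, so Proposition \ref{PropBetti} applies.
\end{proof}

\begin{rema}
A real module with irreducible complexification is irreducible, so the irreducibility statements hold for the real forms used in physics. Theorem \ref{ThmIso} applies in the same way to $E_{11}$, both with the Chevalley involution and with its variant of Lorentzian signature. All statements concern algebraic modules. They do not address models in which $\fp$ is completed or replaced by a larger module.
\end{rema}

\end{document}
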